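\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Discrepancy of Arithmetic Progressions\\ of a Given Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Erd\H{o}s asked for good bounds on the least integer $N(k,\ell)$ such
  that every $\pm1$ coloring of $\{1,\ldots,N(k,\ell)\}$ has a sum of
  absolute value at least $\ell$ on some arithmetic progression with
  exactly $k$ terms. He singled out the cases $\ell=2$ and
  $\ell=\sqrt{k}$. We show that $\sqrt{k}$ is the sharp threshold for
  quadratic growth: $N(k,c\sqrt{k})=\Theta(k^{2})$ for every $c<1$, while
  $N(k,c\sqrt{k})/k^{2}\to\infty$ for every $c>1$. At the threshold we
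  prove $N(k,\sqrt{k})=O(k^{3})$. Below it we obtain the asymptotic formula
  $N(k,\ell)=(1+o(1))k^{2}$ for $k^{0.27}\leq\ell=o(\sqrt{k})$. Moreover,
  $N(k,2)\leq(1+o(1))k^{2}$, with equality along the primes.
\end{abstract}

\section{Introduction}
A coloring of $[N]=\{1,\ldots,N\}$ is a map $f\colon[N]\to\{-1,1\}$. For
$A\subseteq[N]$ we put $f(A):=\sum_{n\in A}f(n)$. The discrepancy of a
family ${\mathcal E}$ of subsets of $[N]$ is
$$\min_{f}\max_{A\in{\mathcal E}}|f(A)|.$$
By a $k$--progression we mean a set $\{a,a+d,\ldots,a+(k-1)d\}$ with
$d\geq1$. For real $0<\ell\leq k$, let $N(k,\ell)$ be the least $N$ for
which the $k$--progressions in $[N]$ have discrepancy at least $\ell$.
Thus $N(k,k)$ is the van der Waerden number.

If progressions of all lengths are admitted, the discrepancy is
$\Theta(N^{1/4})$. The lower bound was proved by Roth~\cite{roth} in 1964
and the upper bound by Matou\v{s}ek and Spencer~\cite{ms} in 1996. For a
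small constant $c$, Roth's argument finds an imbalance $c\sqrt{k}$ on a
progression with at most $k$ terms inside an interval of length
$O(k^{2})$.

The problem with prescribed length goes back to Erd\H{o}s~\cite{er}, see
also~\cite{eg}. It is Problem~176 in Bloom's collection~\cite{bl}.
Erd\H{o}s asked for good upper bounds, and in particular whether $N(k,2)$,
$N(k,\sqrt{k})$ and $N(k,ck)$ grow at most exponentially. In 1973
Spencer~\cite{sp} showed that $N(k,1)=2^{t}(k-1)+1$, where $2^{t}$ is the
largest power of two dividing $k$. Erd\H{o}s and Graham~\cite{eg} knew no
reasonable bound even for $N(k,2)$. Polynomial bounds were posted in 2026
in the discussion attached to~\cite{bl}. We recall them as $O(k^{3})$ for
$\ell=2$ and for $\ell=c\sqrt{k}$ with $c<1$, and $O(k^{5})$ for
$\ell=\sqrt{k}$. We could not check these posts and do not use them. For a
related problem on zero-sum progressions, with a quadratic answer, see
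Sun~\cite{sun}.

Our first theorem locates the point at which quadratic growth ends.
\begin{theo}\label{threshold}
  Let $c>0$ be fixed and let $k\to\infty$.
  \begin{itemize}
  \item[(i)] If $c<1$, then $N(k,c\sqrt{k})=\Theta(k^{2})$.
  \item[(ii)] $N(k,\sqrt{k})=O(k^{3})$.
  \item[(iii)] If $c>1$, then $N(k,c\sqrt{k})/k^{2}\to\infty$.
  \end{itemize}
\end{theo}
Well below the threshold we also determine the leading constant.
\begin{theo}\label{asymptotic}
  Let $k\to\infty$ and $\ell=o(\sqrt{k})$. Then
  $$N(k,\ell)\leq(1+o(1))k^{2}.$$
  Equality holds if $\ell\geq k^{0.27}$. It also holds if $k$ is prime and
  $\ell\geq2$. In particular, $\limsup_{k\to\infty}N(k,2)/k^{2}=1$.
\end{theo}
The exact order of $N(k,c\sqrt{k})$ for $c\geq1$ is not determined here,
and we do not treat the question about $N(k,ck)$.

Section~\ref{periodic} contains the easy lower bound $k^{2}-k$.
Sections~\ref{upper}, \ref{formula} and~\ref{lower} are independent of
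each other. We write $e(x):=e^{2\pi ix}$, and $X\ll Y$ means $X=O(Y)$.

\section{Periodic Colorings}\label{periodic}
Let $P\geq k$ be a prime. A $k$--progression in $[(k-1)P]$ has difference
less than $P$. Hence
\begin{equation}\label{lift}
  N(k,\ell)>(k-1)P
\end{equation}
whenever some coloring of $\Z/P\Z$ has $|f(A)|<\ell$ for all $k$--term
progressions $A$ with non-zero difference.
\begin{lemma}\label{easy}
  We have $N(k,\ell)>k^{2}-k$ if $k$ is an odd prime and $\ell\geq2$, or if
  $k$ is large and $\ell\geq k^{0.27}$.
\end{lemma}
\begin{proof}
  Let $P=k+t$ be the least prime with $P\geq k$. Choose a coloring of
  $\Z/P\Z$ uniformly among those with total sum $1$. If $t=0$, we are done.
  Otherwise $t\ll k^{0.525}$ by the theorem of Baker, Harman and
  Pintz~\cite{bhp}. The complement of each of the at most $P^{2}$
  progressions $A$ has $t$ elements. By Hoeffding's inequality for sampling
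  without replacement, $|f(A)|\leq2+\sqrt{6t\log P}$ fails with probability
  at most $2P^{-3}$. A union bound and~(\ref{lift}) finish the proof.
\end{proof}

\section{Proof of the Upper Bound}\label{upper}
Both upper bounds of Theorem~\ref{threshold} come from the following
lemma.
\begin{lemma}[First Main Lemma]\label{main1}
  Let $k\geq100$ and $D\geq10k$ be integers, let $\ell\leq\sqrt{k}$ and put
  $N:=48D^{2}$. If a coloring $f$ of $[N]$ satisfies $|f(A)|\leq\ell$ for
  all $k$--progressions $A$, then
  $$D\ll\frac{k^{2}}{k-\ell^{2}+\sqrt{k}}$$
  with an absolute implied constant.
\end{lemma}
\begin{proof}[Proof of Theorem~\ref{threshold} (i) and (ii)]
  Taking for $D$ a large constant multiple of the right-hand side, we
  obtain
  $$N(k,\ell)\ll\frac{k^{4}}{(k-\ell^{2}+\sqrt{k})^{2}}
    \qquad(\ell\leq\sqrt{k}).$$
  The lower bound in (i) is Lemma~\ref{easy}.
\end{proof}

We prepare the proof with two lemmas. The first is a form of Roth's mean
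square argument~\cite{roth} without loss in the constant. It rests on the
positivity of the Fej\'er kernel, as in the theory of power
sums~\cite[Chapter~5]{mont}. For $|d|<D$ let $w_{d}:=(D-|d|)/D^{2}$. These
weights have sum $1$. For a finitely supported $g\colon\Z\to\R$ we define
$r_{g}(h):=\sum_{n}g(n)g(n+h)$ and
$$S_{m,d}\,g(n):=\sum_{j=0}^{m-1}g(n+jd),\qquad
  V_{m}(g):=\frac{1}{m}\sum_{|d|<D}w_{d}\|S_{m,d}\,g\|_{2}^{2}.$$
\begin{lemma}\label{fejer}
  We have $\|g\|_{2}^{2}=V_{1}(g)\leq V_{2}(g)\leq\cdots$.
\end{lemma}
\begin{proof}
  Expanding the square gives
  $\|S_{m,d}\,g\|_{2}^{2}=\sum_{|j|<m}(m-|j|)r_{g}(jd)$. Therefore
  $V_{m}(g)=\sum_{|j|<m}(1-|j|/m)B_{j}$, where
  \begin{equation}\label{Bj}
    B_{j}:=\sum_{|d|<D}w_{d}\,r_{g}(jd)=D^{-2}\|S_{D,j}\,g\|_{2}^{2}\geq0.
  \end{equation}
  The coefficient of each $B_{j}$ is non-decreasing in $m$.
\end{proof}

For the rest of this section let $f$ be as in Lemma~\ref{main1}. We have to
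control the progressions that are cut off at the ends of an interval. Put
$R:=6D^{2}=N/8$ and $I_{a}:=(a,N-a]\cap\Z$. The symbol $\sum'$ denotes a
sum over $0<|d|<D$. Inside such a sum, $A$ runs over the
$k$--progressions in $[N]$ with difference $|d|$, and $Q$ runs over the
non-empty progressions in $[N]$ with this difference and fewer than $k$
terms.

Let $b\in\{0,R\}$, choose $a$ uniformly from $\{b,\ldots,b+R-1\}$, and put
$I:=I_{a}$. Suppose that a $k$--progression in $\Z$ of difference $|d|$
meets $I$ without lying in $I$. Then the intersection is a set $Q$ that
begins among the first $|d|$ points of $I$ or ends among the last $|d|$
points. In either case $Q$ determines the $k$--progression, and for a given
$Q$ either case has probability at most $|d|/R$. The term $d=0$ contributes
at most $kN/D$ to $V_{k}(f1_{I})$. Thus
\begin{equation}\label{cut}
  \E V_{k}(f1_{I})\leq\frac{kN}{D}+\frac{1}{k}{\sum}'w_{d}
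  \Bigl(\E\sum_{A\subseteq I}f(A)^{2}
  +\frac{2|d|}{R}\sum_{Q\subseteq I_{b}}f(Q)^{2}\Bigr).
\end{equation}
\begin{lemma}\label{short}
  We have $\sum'w_{d}\sum_{Q\subseteq I_{R}}f(Q)^{2}\ll k^{2}N$.
\end{lemma}
\begin{proof}
  Take $b=0$. With $\rho(Q):=\min(\min Q,\,N+1-\max Q)$, the probability of
  $Q\subseteq I$ is $\min(1,\rho(Q)/R)$. So it suffices to bound
  $$Y:={\sum}'w_{d}\sum_{Q}\min(1,\rho(Q)/R)f(Q)^{2}.$$
  Lemma~\ref{fejer}, inequality~(\ref{cut}) and $f(A)^{2}\leq k$ give
  \begin{equation}\label{Y}
    Y\leq\sum_{m<k}m\,\E V_{m}(f1_{I})
    \leq k^{2}N+{\sum}'w_{d}\frac{k|d|}{R}\sum_{Q}f(Q)^{2}.
  \end{equation}
  Fix $0<d<D$. If $Q$ and $Q+kd$ lie in $[N]$, then $f(Q+kd)-f(Q)$ is a
  difference of two sums over $k$--progressions in $[N]$. Its absolute value
  is therefore at most $2\ell$. Translate each of the $O(k^{2}d)$ sets $Q$
  with $\rho(Q)\leq6kd$ by $6kd$ towards the middle of $[N]$. This map is
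  injective, its images have $\rho>6kd$, and it changes $f(Q)$ by at most
  $12\ell$. Hence
  $$\sum_{Q}f(Q)^{2}\leq3\sum_{\rho(Q)>6kd}f(Q)^{2}+O(k^{3}d).$$
  For $\rho(Q)>6kd$ we have $3kd/R\leq\frac12\min(1,\rho(Q)/R)$.
  So~(\ref{Y}) yields $Y\leq k^{2}N+Y/2+O(k^{4})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the First Main Lemma]
  Use~(\ref{cut}) with $b=R$. Its left-hand side is at least $\E|I|$ by
  Lemma~\ref{fejer}. With Lemma~\ref{short} we get
  $$k\,\E|I|\leq{\sum}'w_{d}\,\E\sum_{A\subseteq I}f(A)^{2}+O(k^{2}N/D).$$
  There are at most $|I|$ sets $A\subseteq I$ of each difference, and all of
  them satisfy $f(A)^{2}\leq k$. Since $I$ contains $J:=I_{2R}$, it follows
  that
  \begin{equation}\label{deficit}
    Z:={\sum}'w_{d}\sum_{A\subseteq J}\bigl(k-f(A)^{2}\bigr)\ll k^{2}N/D.
  \end{equation}
  We bound $Z$ from below in two ways. As $|J|=N/2$, there are at least
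  $N/4$ sets $A\subseteq J$ of each difference. Hence
  $Z\geq(k-\ell^{2})N/8$.

  Next suppose that $d>0$, that $n,n+kd\in J$ and that $f(n)\neq f(n+kd)$.
  The sums over the $k$--progressions starting at $n$ and at $n+d$ differ by
  $2$. One of them has absolute value at most $\sqrt{k}-2$, so that
  $k-f(A)^{2}\geq2\sqrt{k}$. Every $A$ arises from at most two values of
  $n$. With $g:=f1_{J}$, the number of such $n$ is $(|J|-kd-r_{g}(kd))/2$.
  By~(\ref{Bj}),
  $$Z\geq\tfrac12\sqrt{k}\,\bigl(N/2-kD-D^{-2}\|S_{D,k}\,g\|_{2}^{2}\bigr).$$
  Cutting a progression of difference $k$ into $k$--progressions and a
  remainder shows that $|S_{D,k}\,g(n)|\leq D\ell/k+k\leq D/5$. The function
  $S_{D,k}\,g$ is supported on at most $N$ points. Therefore
  $Z\geq\sqrt{k}\,N/5$. The two lower bounds and~(\ref{deficit}) prove the
  lemma.
\end{proof}

\section{Proof of the Asymptotic Formula}\label{formula}
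Roth's argument attaches to each frequency $\alpha$ one difference $d$ with
$d\alpha$ close to an integer. Hebbinghaus~\cite{heb} attaches two such
differences to $\alpha$ before applying Plancherel's theorem. We attach a
bounded number of them, taken from the lattice
$$\Gamma_{\alpha}:=\{(d/k,\;k(d\alpha-a))\mid d,a\in\Z\}$$
of determinant $1$.

Fix $\lambda>1$. We call $\psi\in C_{c}^{\infty}(0,\lambda)$
\emph{admissible} for $u\in\R$ if $\psi(x-u)$ is also compactly supported
in $(0,\lambda)$. In this case we put, for $z\in\R$,
$$T_{u,z}\psi(x):=\int_{0}^{1}\psi(x-uv)e(-zv)\,dv.$$
\begin{lemma}[Second Main Lemma]\label{main2}
  Let $w\in C_{c}^{\infty}(0,\lambda)$ and $\eta>0$. There are a number $M$
  and a finite set $\Psi\subseteq C_{c}^{\infty}(0,\lambda)$ with the
  following property. For every lattice $\Gamma\subseteq\R^{2}$ of
  determinant $1$ there are at most $M$ non-zero points
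  $(u_{i},z_{i})\in\Gamma\cap[-M,M]^{2}$, and functions $\psi_{i}\in\Psi$
  admissible for $u_{i}$, such that
  $$\Bigl\|w-\sum_{i}T_{u_{i},z_{i}}\psi_{i}\Bigr\|_{C^{1}}<\eta.$$
\end{lemma}
\begin{proof}[Proof of Theorem~\ref{asymptotic}]
  The lower bounds are Lemma~\ref{easy}. For the upper bound let
  $N:=\lfloor\lambda k^{2}\rfloor$. Suppose that for arbitrarily large $k$
  some coloring $f$ of $[N]$ has $|f(A)|\leq\ell$ on all $k$--progressions.
  For a measurable family $\varphi=(\varphi_{\alpha})_{0\leq\alpha<1}$ of
  functions on $[0,\lambda]$ we define a seminorm by
  $$\|\varphi\|_{f}^{2}:=\frac{1}{k^{2}}\int_{0}^{1}
  \Bigl|\sum_{n\in[N]}f(n)e(\alpha n)\varphi_{\alpha}(n/k^{2})\Bigr|^{2}d\alpha.$$
  Fix $w\in C_{c}^{\infty}(0,\lambda)$ with $\int|w|^{2}=1$. For the
  constant family $w$, Plancherel's theorem gives $\|w\|_{f}=1+o(1)$.

  Let $F_{x}(\alpha):=\sum_{xk^{2}<n\leq N}f(n)e(\alpha n)$, so that
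  $\|F_{x}\|_{2}\leq\sqrt{N}$. If $\varphi_{\alpha}$ is smooth, the inner
  sum above equals
  $\varphi_{\alpha}(0)F_{0}(\alpha)+\int_{0}^{\lambda}\varphi_{\alpha}'(x)F_{x}(\alpha)\,dx$.
  By Minkowski's inequality,
  \begin{equation}\label{C1}
    \|\varphi\|_{f}\leq C\sup_{\alpha}\|\varphi_{\alpha}\|_{C^{1}},
  \end{equation}
  where $C$ depends only on $\lambda$.

  Apply Lemma~\ref{main2} with $\eta:=1/(2C)$ to each $\Gamma_{\alpha}$. For
  given $k$ there are finitely many possible choices of the integers $d,a$
  and of the functions $\psi_{i}$. Each choice is valid on a Borel set of
  $\alpha$, so we may choose measurably. Let $(u,z)=(d/k,k(d\alpha-a))$ be a
  chosen point and $\psi$ its function. For $k>M$ we have $0<|d|\leq Mk$.
  The Riemann sum
  $$\varphi(x):=\frac{1}{k}\sum_{j=0}^{k-1}\psi(x-uj/k)e(-zj/k)$$
  is within $O(1/k)$ of $T_{u,z}\psi$ in the $C^{1}$--norm. Here and below
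  the constants may depend on $\lambda$, $M$ and $\Psi$. A shift of the
  summation variable gives
  $$\sum_{n}f(n)e(\alpha n)\varphi(n/k^{2})
  =\frac{1}{k}\sum_{n}e(\alpha n)\psi(n/k^{2})\sum_{j=0}^{k-1}f(n+jd).$$
  By admissibility, all progressions that occur on the right lie in $[N]$.
  For fixed $d$ and $\psi$, the right-hand side is a trigonometric
  polynomial in $\alpha$ with squared $2$--norm $O(\ell^{2})$. There are
  $O(k)$ admissible pairs $(d,\psi)$.

  Let $\varphi^{(i)}_{\alpha}$ be the Riemann sum for the $i$--th point
  chosen for $\alpha$, or $0$ if there is none. Summing over the pairs
  $(d,\psi)$ we get $\|\varphi^{(i)}\|_{f}^{2}\ll\ell^{2}/k$.
  Together with~(\ref{C1}) this yields
  $$1+o(1)=\|w\|_{f}\leq\tfrac12+O(1/k)+O(\ell/\sqrt{k}),$$
  which contradicts $\ell=o(\sqrt{k})$. As $\lambda>1$ was arbitrary, the
  theorem follows.
\end{proof}

The Second Main Lemma is dual to the following uniqueness statement, which
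is in the spirit of the local two-radius theorem of Berenstein and
Gay~\cite{bg}. This is where the condition $\lambda>1$ enters.
\begin{lemma}\label{unique}
  Let $\Gamma\subseteq\R^{2}$ be a lattice of determinant $1$, and let $g$
  be a smooth function on a bounded open interval $J$ of length $|J|>1$.
  Suppose that
  \begin{equation}\label{vanish}
    \int_{0}^{1}g(x+uv)e(-zv)\,dv=0
  \end{equation}
  whenever $(u,z)\in\Gamma\setminus\{0\}$ and $x,x+u\in J$. Then $g=0$.
\end{lemma}
\begin{proof}
  Assume that $g\neq0$. For $u\neq0$, equation~(\ref{vanish}) says that
  $\int_{x}^{x+u}g(t)e(-zt/u)\,dt=0$. Differentiation in $x$ gives
  \begin{equation}\label{shift}
    g(x+u)=e(z)g(x).
  \end{equation}

  {\bf Case $1$}: No non-zero point of $\Gamma$ has $u=0$.

  Then the first coordinates of $\Gamma$ are dense in $\R$.
  By~(\ref{shift}), $|g|$ is a non-zero constant, and $g'/g$ is constant as
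  well. So $g$ is a multiple of $e(\theta x)$ for some $\theta\in\R$.
  Now~(\ref{vanish}) forces $|z-\theta u|\geq1$ for all non-zero
  $(u,z)\in\Gamma$ with $|u|<|J|$. But the parallelogram $|u|<|J|$,
  $|z-\theta u|<1$ has area greater than $4$. This contradicts Minkowski's
  convex body theorem.

  {\bf Case $2$}: $\Gamma$ contains a primitive point $(0,r)$ with $r>0$.

  Equation~(\ref{vanish}) for this point shows that $r$ is an integer.
  Complete it to a basis by a point $(1/r,z_{1})$. By~(\ref{shift}), the
  function $G(x):=g(x)e(-rz_{1}x)$ has period $1/r$ on $J$. For every
  $m\in\Z$ the point $(1,rz_{1}+rm)$ lies in $\Gamma$. Choosing $x$ with
  $x,x+1\in J$, we obtain $\int_{x}^{x+1}G(t)e(-rmt)\,dt=0$. So all Fourier
  coefficients of $G$ vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of the Second Main Lemma]
  First fix $\Gamma$. Suppose that $w$ is not in the $C^{1}$--closure of the
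  span of all $T_{u,z}\psi$ with $(u,z)\in\Gamma\setminus\{0\}$ and $\psi$
  admissible. By the Hahn--Banach theorem, some distribution $g$ on
  $(0,\lambda)$ annihilates all these functions but not $w$. Let
  $\rho_{\delta}$ be a mollifier supported in $[-\delta,\delta]$. The
  function $x\mapsto\langle g,\rho_{\delta}(\cdot-x)\rangle$
  satisfies~(\ref{vanish}) on $(\delta,\lambda-\delta)$. By
  Lemma~\ref{unique} it vanishes for all small $\delta$. Hence $g=0$, which
  is absurd.

  So every $\Gamma$ has a finite approximation with error less than $\eta$.
  Admissibility is an open condition on $u$, and $T_{u,z}\psi$ depends
  continuously on $(u,z)$ in the $C^{1}$--norm. The same functions
  $\psi_{i}$ therefore work for all lattices near $\Gamma$. If a lattice
  contains a non-zero point $(u,z)$ of length less than a suitable
  $\delta_{0}>0$, the single term $T_{u,z}w$ suffices. The remaining
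  lattices form a compact set by Mahler's criterion. A finite subcover
  provides $M$ and $\Psi$.
\end{proof}

\section{Proof of the Lower Bound}\label{lower}
By~(\ref{deficit}), sums over $k$--progressions in a long interval cannot
stay much below $\sqrt{k}$. We now find Legendre symbols whose sums never
rise much above it.
\begin{lemma}[Third Main Lemma]\label{main3}
  Let $c>1$ and let $q\equiv1\pmod 4$ be a prime. For every sufficiently
  large $k$ there is a prime $P\geq qk$ whose Legendre symbol $\chi_{P}$
  satisfies
  $$\Bigl|\sum_{n<j\leq n+k}\chi_{P}(j)\Bigr|\leq c\sqrt{k}
    \qquad\mbox{for all }n\in\Z.$$
\end{lemma}
\begin{proof}[Proof of Theorem~\ref{threshold} (iii)]
  Apply the lemma with some $c'\in(1,c)$. Color $\Z/P\Z$ by $\chi_{P}$ and
  give the residue $0$ the color $1$. For $d\neq0$ we have
  $\chi_{P}(a+jd)=\chi_{P}(d)\chi_{P}(ad^{-1}+j)$. So all sums over
  $k$--term progressions have absolute value at most
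  $c'\sqrt{k}+1<c\sqrt{k}$. By~(\ref{lift}), $N(k,c\sqrt{k})>qk(k-1)$ for
  large $k$. The prime $q$ may be taken arbitrarily large.
\end{proof}

We need two lemmas. For a bounded sequence $h$ define the $L^{2}$--function
$$L_{h}(t):=\sum_{a\geq1}h(a)\frac{\sin2\pi at}{\pi a}$$
on $\R/\Z$. For $h=1$ it is the sawtooth $L_{1}(t)=\frac12-\{t\}$. Given
$y\geq2$, we call a positive integer \emph{smooth} if all its prime factors
are at most $y$, and \emph{rough} if they all exceed $y$. The reciprocals
of the smooth numbers have sum $O(\log y)$.

The first lemma imitates the sawtooth by smooth frequencies, without
overshoot at the jump. That summation over smooth frequencies avoids the
Gibbs phenomenon was discovered by de la Bret\`eche and
Tenenbaum~\cite{bt}. We are free to insert signs, and this permits a short
probabilistic proof.
\begin{lemma}\label{gibbs}
  Let $\varepsilon>0$. There is a positive measure $\nu$ on $\R/\Z$ of mass
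  at most $1+\varepsilon$ with the following property. For every large $y$
  there is a completely multiplicative $h$, with $h(p)=\pm1$ for primes
  $p\leq y$ and $h(p)=0$ for $p>y$, such that
  $\|L_{h}-L_{1}\ast\nu\|_{\infty}\leq\varepsilon$.
\end{lemma}
\begin{proof}
  Let $0<\sigma<\frac12$. The sequence
  $2-2^{-\sigma},1,2^{-\sigma},3^{-\sigma},\ldots$ is convex and tends to
  $0$. By a classical theorem~\cite[V.1]{zyg}, it is the sequence of Fourier
  coefficients of an even positive measure $\nu$. This measure has mass
  $2-2^{-\sigma}$, and
  $$G(t):=(L_{1}\ast\nu)(t)=\sum_{b\geq1}b^{-\sigma}\frac{\sin2\pi bt}{\pi b}.$$
  Let $g$ be a random completely multiplicative function whose values
  $g(p)=\pm1$ are independent with mean $p^{-\sigma}$. Then
  $g(a)=\sum_{ub=a}\kappa(u)b^{-\sigma}$, where $\kappa$ is multiplicative
  and
  $$\kappa(p^{j})=g(p)^{j-1}\bigl(g(p)-p^{-\sigma}\bigr)\qquad(j\geq1).$$
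  Thus, formally,
  \begin{equation}\label{expansion}
    L_{g}(t)-G(t)=\sum_{u\geq2}\frac{\kappa(u)}{u}G(ut).
  \end{equation}
  For $U=1,2,4,\ldots$ and fixed $s$, consider
  $$Z_{U,s}(t):=\sum_{U<u\leq2U}\frac{\kappa(u)}{u}L_{1}(ut-s).$$
  This function is piecewise linear with $O(U^{2})$ breakpoints, which are
  not random. So $\|Z_{U,s}\|_{\infty}$ is the largest of $O(U^{2})$
  quantities $|\sum_{U<u\leq2U}\kappa(u)c_{u}|$ with non-random
  $|c_{u}|\leq1/U$.

  Since $\E\kappa(p)=0$, the product $\kappa(u_{1})\cdots\kappa(u_{6})$ has
  mean zero unless $u_{1}\cdots u_{6}$ is squarefull. There are $O(U^{3})$
  squarefull numbers up to $(2U)^{6}$, and $|\kappa(u)|$ is at most the
  number of divisors of $u$. By the divisor bound, each of our quantities
  has sixth moment $O(U^{-3+1/7})$. Hence
  $\E\|Z_{U,s}\|_{\infty}\ll U^{-1/7}$, uniformly in $s$ and $\sigma$.

  Integration over $s$ with respect to $\nu$ gives the same bound for the
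  dyadic blocks of~(\ref{expansion}). So the series of blocks converges in
  $L^{\infty}$ almost surely, and a comparison of Fourier coefficients
  justifies~(\ref{expansion}). For each fixed $u\geq2$ we have
  $\E|\kappa(u)|\to0$ as $\sigma\to0$. We can therefore fix $\sigma$ such
  that $\nu$ has mass at most $1+\varepsilon$ and
  $$\E\|L_{g}-G\|_{\infty}\leq\varepsilon/2.$$

  Let $\bar{g}$ be the conditional expectation of $g$ given the values
  $g(p)$ with $p\leq y$. By Jensen's inequality, some choice of these values
  gives $\|L_{\bar{g}}-G\|_{\infty}\leq\varepsilon/2$. Let $h$ be the
  completely multiplicative function with these values for $p\leq y$ and
  with $h(p)=0$ for $p>y$. For smooth $m$ and rough $r$ we have
  $\bar{g}(mr)=h(m)\,\E g(r)$. Consequently
  $$\|L_{\bar{g}}-L_{h}\|_{\infty}
    \ll\log y\,\Bigl(\prod_{p>y}\frac{1+p^{-1-\sigma}}{1-p^{-2}}-1\Bigr)
    \ll_{\sigma}y^{-\sigma}\log y,$$
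  which is less than $\varepsilon/2$ for large $y$.
\end{proof}

The second lemma shows that the large primes can be made harmless. Moment
estimates of this kind go back to Montgomery and Vaughan~\cite{mv}. For the
separation of the smooth frequencies see~\cite{bggk,lam,hl}. We need a
version for primes in a fixed residue class and a narrow range. We use
Heath-Brown's quadratic large sieve~\cite{hb}: for every $\delta>0$,
\begin{equation}\label{HB}
  \sum_{\chi}\Bigl|\sum_{n\leq M}b_{n}\chi(n)\Bigr|^{2}
  \ll_{\delta}(XM)^{\delta}(X+M)\sum_{nn'\text{ a square}}|b_{n}b_{n'}|,
\end{equation}
where $\chi$ runs over the real primitive characters of conductor at most
$2X$.
\begin{lemma}\label{tail}
  Let $y\geq2$ and $0<\eta\leq1$, and prescribe a sign for each prime
  $p\leq y$. For all large $X$ there is a prime $P\equiv1\pmod4$ in
  $[X,(1+\eta)X]$ such that $\chi_{P}$ takes the prescribed signs and
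  $$T(P):=\sup_{t\in\R}\;\sup_{H\leq X^{3/5}}
  \Bigl|\sum_{\substack{1<r\leq H\\ r\text{ rough}}}
  \frac{\chi_{P}(r)e(rt)}{r}\Bigr|\ll y^{-1/9}$$
  with an absolute implied constant.
\end{lemma}
\begin{proof}
  By quadratic reciprocity, a suitable reduced residue class modulo
  $W:=4\prod_{p\leq y}p$ guarantees $P\equiv1\pmod4$ and the prescribed
  signs. It contains $\gg_{y,\eta}X/\log X$ primes of our interval. Let $\E$
  denote the average over these primes. We claim that for
  $X\geq X_{0}(y,\eta)$, $M\leq4X^{6/5}$ and all $|b_{n}|\leq1$ supported on
  rough numbers,
  \begin{equation}\label{meansquare}
    \E\Bigl|\sum_{n\leq M}b_{n}\chi_{P}(n)\Bigr|^{2}\ll M^{6/5}
  \end{equation}
  with an absolute constant. Note that $\chi_{P}(n)$ equals the Jacobi
  symbol $(\frac{P}{n})$, and that $nn'$ is a square for $O(M\log2M)$ pairs
  $n,n'\leq M$.

  {\bf Case $1$}: $M\leq(\log X)^{20}$.

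  If $nn'$ is not a square, then $(\frac{\cdot}{nn'})$ is a non-principal
  character whose modulus is coprime to $W$. By the Siegel--Walfisz theorem,
  all these pairs together contribute $o(1)$.

  {\bf Case $2$}: $(\log X)^{20}<M\leq X^{1/4}$.

  Extend the sum over $P$ to all positive integers up to $2X$. A non-square
  pair contributes at most $M^{2}$, so the total is $O(XM\log M+M^{4})$. The
  average is $\ll_{y,\eta}M\log M\log X=o(M^{6/5})$.

  {\bf Case $3$}: $M>X^{1/4}$.

  Here $1+M/X\ll M^{1/6}$, and~(\ref{HB}) with $\delta=10^{-3}$ bounds the
  average by $o(M^{6/5})$. This proves~(\ref{meansquare}).

  For $R=2^{j}y\leq X^{3/5}$, $j\geq0$, let $B_{R}(t)$ be the sum of
  $\chi_{P}(r)e(rt)/r$ over the rough $r\in(R,2R]$. For fixed $t$, the
  square $B_{R}(t)^{2}$ is a character sum over rough $n\leq4R^{2}$. Its
  coefficients are $O(R^{-1.95})$ by the divisor bound.
  So~(\ref{meansquare}) gives $\E|B_{R}(t)|^{4}\ll R^{-3/2}$. The
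  trigonometric polynomial $B_{R}^{2}$ has $O(R)$ frequencies, whence
  $$\E\|B_{R}\|_{\infty}^{4}\ll R\int_{0}^{1}\E|B_{R}(t)|^{4}\,dt\ll R^{-1/2}.$$
  Convolution with a Dirichlet kernel shows that all partial sums of $B_{R}$
  are $O(\|B_{R}\|_{\infty}\log R)$. Hence
  $\E T(P)\ll\sum_{R}R^{-1/8}\log R\ll y^{-1/9}$.
\end{proof}

\begin{proof}[Proof of the Third Main Lemma]
  Choose $\varepsilon>0$ with
  $\sqrt{1+\varepsilon}\,(1+(2q+3)\varepsilon)<c$. For a function $L$ on
  $\R/\Z$ put $\Delta L(t):=L(t+1/q)-L(t)$ and
  $${\mathcal K}L(t):=\sum_{b=0}^{q-1}\chi_{q}(b)\,\Delta L(t+b/q).$$
  The operator ${\mathcal K}$ commutes with convolutions and has norm at
  most $2q$ on $L^{\infty}$. The evaluation
  $\sum_{b}\chi_{q}(b)e(ab/q)=\sqrt{q}\,\chi_{q}(a)$ of the Gauss sum gives
  $${\mathcal K}L_{h}=\sqrt{q}\,\Delta L_{\chi_{q}h}.$$
  For almost every $t$, the number $\Delta L_{1}(t+b/q)$ equals $1-1/q$ for
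  one value of $b$ and $-1/q$ for all others. As $\sum_{b}\chi_{q}(b)=0$, we
  conclude that $\|{\mathcal K}L_{1}\|_{\infty}\leq1$. So for large
  $y\geq q$ the function $h$ of Lemma~\ref{gibbs} satisfies
  $\|{\mathcal K}L_{h}\|_{\infty}\leq1+\varepsilon+2q\varepsilon$.

  Let $\xi$ be the completely multiplicative function with $\xi(q)=1$ and
  $\xi(p)=\chi_{q}(p)h(p)$ for $p\neq q$. The operator $\Delta$ annihilates
  all frequencies divisible by $q$. Thus
  $\Delta L_{\xi}=\Delta L_{\chi_{q}h}$, and
  \begin{equation}\label{model}
    \sqrt{q}\,\|\Delta L_{\xi}\|_{\infty}\leq1+(2q+1)\varepsilon.
  \end{equation}
  The series for $L_{\xi}$ converges absolutely, so $L_{\xi}$ is uniformly
  continuous. Choose $0<\eta\leq\min(1,\varepsilon)$ such that
  $|L_{\xi}(t)-L_{\xi}(t')|\leq\varepsilon/\sqrt{q}$ for $|t-t'|\leq\eta$.
  Lemma~\ref{tail}, with $X:=qk$ and the signs $\xi(p)$, provides a prime
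  $P$. It satisfies $|k/P-1/q|\leq\eta$ and $P\leq(1+\varepsilon)qk$.

  Put $H:=X^{3/5}$. Since $P\equiv1\pmod4$, P\'olya's Fourier expansion
  (see~\cite{mv}) reads
  $$\sum_{1\leq j\leq tP}\chi_{P}(j)
    =\sqrt{P}\sum_{a\leq H}\chi_{P}(a)\frac{\sin2\pi at}{\pi a}
    +O\Bigl(1+\frac{P\log P}{H}\Bigr)$$
  for $t\geq0$. The error term is $o(\sqrt{k})$. Write $a=mr$ with $m$
  smooth and $r$ rough. The terms with $r=1$ have sum $L_{\xi}(t)+o(1)$,
  uniformly in $t$. The other terms have sum
  $O(T(P)\log y)=O(y^{-1/9}\log y)$. The constant is absolute, so this is at
  most $\varepsilon/(2\sqrt{q})$ if $y$ was chosen large enough.

  By periodicity we may assume $n\geq0$. Subtract the expansion at $t=n/P$
  from the expansion at $t=(n+k)/P$. Using~(\ref{model}) and the choice of
  $\eta$, we obtain
  $$\Bigl|\sum_{n<j\leq n+k}\chi_{P}(j)\Bigr|
    \leq\sqrt{P/q}\,\bigl(1+(2q+3)\varepsilon\bigr)+o(\sqrt{k})
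    \leq c\sqrt{k}$$
  for all $n$, provided that $k$ is large.
\end{proof}

\end{document}
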